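\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Er}{\mathcal E}
\newcommand{\Pu}{\mathcal P^+}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Random boundary data without convexity]{Quantitative homogenization of random oscillatory boundary data without convexity}
\author{Claude}
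\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Dirichlet and Neumann problems with random, rapidly oscillating boundary data homogenize for every positively homogeneous, uniformly elliptic operator. Neither convexity nor a restriction on the ellipticity ratio is needed, and the operator may itself be random and correlated with the data. Under a finite range of dependence the rate is algebraic. For the cell problems a logarithmic rate of mixing is enough. Some rate is necessary: we construct a nonconvex operator and mixing data for which the Dirichlet cell problem has no limit. For convex operators with constant coefficients we show that this limit exists under ergodicity alone.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the limit, as $\e\to0$, of the solutions of the Dirichlet and Neumann problems
\begin{equation}\label{eq:D}
\begin{cases}
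F(D^2u^\e,\frac x\e,\omega)=0&\text{in }U,\\
u^\e=g(x,\frac x\e,\omega)&\text{on }\partial U,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:N}
\begin{cases}
F(D^2u^\e,\frac x\e,\omega)=0&\text{in }U\setminus K,\\
-\partial_\nu u^\e=g(x,\frac x\e,\omega)&\text{on }\partial U,\\
u^\e=f&\text{on }\partial K.
\end{cases}
\end{equation}
Here $U\subset\R^d$, $d\ge2$, is a bounded domain with inward normal $\nu$, $K\subset U$ is compact, $F$ is uniformly elliptic and positively homogeneous, and $F$ and $g$ are stationary random fields in the fast variable. To treat the two problems together we set
\[
\B u=u,\ \ s=0\quad\text{(Dirichlet)},\qquad\qquad \B u=-\partial_\nu u,\ \ s=1\quad\text{(Neumann)}.
\]
Homogenization means that $u^\e$ converges to the solution of a deterministic problem
\begin{equation}\label{eq:hom}
\overline F(D^2\overline u)=0\ \text{ in }D,\qquad \B\overline u=\overline g\ \text{ on }\partial U.
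\end{equation}
In the Dirichlet case $D=U$. In the Neumann case $D=U\setminus K$, and $\overline u=f$ on $\partial K$.

The function $\overline g$ is found by blowing up at a boundary point $x$. Put $\psi=g(x,\cdot,\cdot)$, and let $w_r$ be the bounded solution of the cell problem
\begin{equation}\label{eq:cell}
\begin{cases}
F(D^2w_r,y,\omega)=0&\text{in }\{0<y\cdot\nu<r\},\\
\B w_r=\psi(y,\omega)&\text{on }\{y\cdot\nu=0\},\\
w_r=0&\text{on }\{y\cdot\nu=r\}.
\end{cases}
\end{equation}
For $\psi\equiv1$ the solution is
\[
\chi_r(y):=r^s\Big(1-\frac{y\cdot\nu}r\Big).
\]
We look for a deterministic ergodic constant $\mu=\mu(\psi,F,\nu)$ such that $w_r$ is close to $\mu\chi_r$ when $r$ is large, and then set $\overline g(x)=\mu$. In the Dirichlet case we also write $v=w_\infty$ for the bounded solution in the half-space, and $\mu$ is the limit of $v(R\nu)$ as $R\to\infty$.

Feldman, Kim and Souganidis \cite{FKS} introduced these problems for deterministic operators $F=F(D^2u)$ and $\phi$-mixing data. They proved homogenization, with rates, in two situations: when $F$ is convex or concave, and when the ellipticity ratio is small (their condition forces $\Lambda/\lambda<2$). For other operators they treated only the cell problem, with checkerboard data obeying a log-Sobolev inequality. They listed the case of random oscillations in both the operator and the data as open. We remove these restrictions. The results are stated informally here and precisely in Section~\ref{sec:prelim}.

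\begin{mainthm}\label{A}
Let $F$ be any uniformly elliptic, positively homogeneous, possibly random operator. If $(F,\psi)$ is stationary and its strong mixing coefficients decay like a large power of $1/\log r$, then the Dirichlet and Neumann cell problems homogenize almost surely. Any polynomial rate of mixing gives an algebraic rate of convergence.
\end{mainthm}

\begin{mainthm}\label{Bb}
For every such $F$, if the mixing coefficients decay faster than every power, then \eqref{eq:D} and \eqref{eq:N} homogenize almost surely to \eqref{eq:hom}, with $\overline g$ H\"older continuous. Under a finite range of dependence, and in particular under the mixing hypothesis of \cite{FKS}, the error is $O(\e^\theta)$ outside an event of probability $O(\exp(-\e^{-\theta}))$, for some $\theta>0$.
\end{mainthm}

One would like to assume nothing beyond ergodicity. This is where convexity matters.

\begin{mainthm}\label{C}
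If $F$ is deterministic and convex or concave, the Dirichlet cell problem homogenizes for all data that are ergodic along the boundary. In every dimension there are deterministic operators, with ellipticity ratio arbitrarily close to $1$, for which it fails to homogenize for some data whose mixing coefficients tend to zero.
\end{mainthm}

We also obtain an explicit rate when $F$ is deterministic and $\psi$ is a local function of independent variables. Let $\beta\in(0,d-1]$ be the exponent attached to the singular solutions of the Pucci operator (Lemma~\ref{lem:green}). For every $F$, the error in the cell problem at scale $R$ is at most of order $R^{-\beta_*}\log R$, where
\begin{equation}\label{eq:betastar}
\beta_*:=\frac{\beta^2}{\beta+d-1}=\Big(\beta-\frac{d-1}2\Big)+\frac{(d-1)(d-1-\beta)}{2(\beta+d-1)}.
\end{equation}
The first term on the right is the exponent found in \cite{FKS} for nonconvex $F$, when it is positive. The exponent $\beta_*$ is always positive, and it is strictly larger whenever $\Lambda>\lambda$. For $\Lambda=\lambda$ it is the central limit exponent $(d-1)/2$.

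We do not determine the optimal rate. In particular, $\beta_*$ falls short of the exponent $\beta/2$ given in \cite{FKS} for convex $F$, and the exponents in Theorems~\ref{A} and~\ref{Bb} are not explicit. We also do not address the Neumann analogue of Theorem~\ref{C}.

The restrictions in \cite{FKS} come from the concentration inequalities used there. The proof of Theorem~\ref{A} uses no such inequality. It is an iteration over scales, in which the Harnack inequality pulls the solution towards the median of its values at the previous scale. Since only the Pucci inequalities enter, randomness in $F$ costs nothing.

We recall some related work. Interior stochastic homogenization for fully nonlinear equations is due to Caffarelli, Souganidis and Wang \cite{CSW}, with rates by Caffarelli and Souganidis \cite{CS} and Armstrong and Smart \cite{AS}. Periodic boundary data were studied in half-spaces by Barles, Da Lio, Lions and Souganidis \cite{BDLS} and Barles and Mironescu \cite{BM}, and in general domains by Choi and Kim \cite{CK}, Feldman \cite{F} and Feldman and Kim \cite{FK}. For boundary layers in divergence form see G\'erard-Varet and Masmoudi \cite{GVM} and, in random media, Bella, Fischer, Josien and Raithel \cite{BFJR}. To our knowledge, \cite{FKS} has remained the best result on \eqref{eq:D} and \eqref{eq:N}.

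Several of our ingredients are borrowed. From \cite{FKS} we take the use of singular solutions to bound the influence of one site, and the passage to general domains through a net of boundary points. The counterexample starts from the gap series idea that Wolff \cite{W} invented for the $p$-Laplacian; see also Llorente, Manfredi and Wu \cite{LMW}. Its multiscale structure is in the spirit of the examples of Ziliotto \cite{Z} and Feldman and Souganidis \cite{FS} for nonconvex Hamilton--Jacobi equations.

Section~\ref{sec:prelim} contains the assumptions, the background material and the precise statements. The cell problems are treated in Section~\ref{sec:cell} and general domains in Section~\ref{sec:general}. Theorem~\ref{C} is proved in Section~\ref{sec:ergodic}.

\section{Preliminaries, Assumptions and Statements of Results}\label{sec:prelim}

\subsection*{Notation and conventions}
We put $n=d-1$, $P_\nu=\{y\cdot\nu>0\}$, $\Pi^r_\nu=\{0<y\cdot\nu<r\}$ and $y'=y-(y\cdot\nu)\nu$. The subscript $\nu$ is dropped when $\nu=e_d$. We write $U_\delta=\{x\in U:\dist(x,\partial U)>\delta\}$, $|\cdot|_\infty$ for the maximum norm, and $\|\cdot\|_q$ for the norm of $L^q(\P)$. A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda$. The letter $\gamma\in(0,\frac12]$ denotes a small universal exponent, which we may decrease finitely many times. Differential inequalities are understood in the viscosity sense.

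\subsection*{The assumptions}
A \emph{medium} is a random pair $(F,\psi)$ such that, for all symmetric matrices $X$ and $N\ge0$, all $t\ge0$ and all $y,z\in\R^d$,
\begin{equation}\label{eq:ass}
\begin{gathered}
\lambda\tr N\le F(X,y)-F(X+N,y)\le\Lambda\tr N,\qquad F(tX,y)=tF(X,y),\\
|F(X,y)-F(X,z)|\le L_0|X||y-z|,\qquad |\psi|\le1,\qquad |\psi(y)-\psi(z)|\le L_0|y-z|.
\end{gathered}
\end{equation}
The constants are deterministic, and we omit $\omega$. Such pairs form a compact metric space under locally uniform convergence, which we may take as the probability space. The medium is \emph{stationary} if its law is invariant under translations of $y$. We call $F$ \emph{deterministic} if it depends on neither $y$ nor $\omega$.

In \eqref{eq:D} and \eqref{eq:N} we assume that $|g|\le1$, that $g$ is $L_0$-Lipschitz in $(x,y)$, and that $(F,g(x,\cdot))$ is a stationary medium for each $x\in\partial U$. The boundary of $U$ is $C^2$, and smooth if $F$ is not deterministic. The set $K$ is the closure of a nonempty smooth open set, and $f$ is Lipschitz.

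\subsection*{The probabilistic setting}
Let $\G(O)$ be the $\sigma$-algebra generated by the restriction of the medium to $O\subset\R^d$. We use the strong mixing coefficients
\[
\alpha_A(r):=\sup\big|\P(E_1\cap E_2)-\P(E_1)\P(E_2)\big|,
\]
where the supremum is over $E_i\in\G(O_i)$ with $\dist(O_1,O_2)\ge r$ and $\diam(O_1\cup O_2)\le Ar$. The medium has \emph{range of dependence} $\ell$ if $\G(O_1)$ and $\G(O_2)$ are independent whenever $\dist(O_1,O_2)>\ell$. We say that $\psi$ is a \emph{local function of independent variables} if it is a function of independent variables $(Z_j)_{j\in\Z^d}$, satisfies \eqref{eq:ass} for all their values, and $\psi(y)$ depends only on the $Z_j$ with $|j-y|\le\ell$. Local functions of a Poisson process are stationary examples.

In \cite{FKS} it is assumed that $\phi(r)=\sup|\P(E_2\,|\,E_1)-\P(E_2)|$ tends to zero, the supremum being over \emph{all} bounded sets $O_1,O_2$ at distance at least $r$. This implies a finite range of dependence, an observation that goes back to Bradley \cite{Br}. Indeed, suppose that $E_1$ and $E_2$ are correlated, and take many widely separated translates of the pair. These are nearly independent. Conditioning on which translates of $E_1$ occur typically forces an empirical correlation between this pattern and the translates of $E_2$. Without the conditioning, such a correlation is very unlikely. Hence $\phi(r)=1$.

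The following consequence of \cite[Theorem 6.7]{BLM} is used only for the explicit rate.

\begin{thm}\label{thm:BLM}
Let $\Gamma$ be a function of finitely many independent variables $Z=(Z_j)$. Let $\Delta_j(Z)$ be the supremum of $|\Gamma(Z)-\Gamma(Z')|$ over the $Z'$ that differ from $Z$ only in the $j$-th coordinate. If $\sum_j\Delta_j(Z)^2\le V$ for every $Z$, then $\P(|\Gamma-\E\Gamma|>t)\le2e^{-t^2/2V}$.
\end{thm}

\subsection*{Some pde background}
Let $\Pu(X)=\Lambda\tr X_+-\lambda\tr X_-$. When no operator is named, \emph{subsolution} means $\Pu(D^2u)\ge0$ and \emph{supersolution} means $\Pu(D^2u)\le0$. Sums of supersolutions are supersolutions, and a subsolution minus a supersolution is a subsolution. We write $u\in\mathcal S$ if $u$ and $-u$ are both subsolutions. We use the following standard facts.
\begin{enumerate}[(a)]
\item The boundary value problems above are well posed and stable, and they satisfy the comparison principle. Solutions of $F(D^2u,y)=0$, and differences of two such solutions, belong to $\mathcal S$. See \cite{CIL,IL} and \cite[Section 2]{FK}.
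\item Functions in $\mathcal S$ satisfy the Harnack inequality and interior H\"older estimates. If their boundary values are H\"older continuous, they satisfy H\"older estimates up to the boundary \cite{CC}.
\item Near a $C^2$ boundary carrying a H\"older Neumann datum, solutions of $F(D^2u,y)=0$ are $C^{1,\gamma}$. The local norm is controlled by $\sup|u|$ and the H\"older norm of the datum \cite{MS,LZ,BV}.
\end{enumerate}
For general domains we need interior homogenization.

\begin{thm}[\cite{CSW}, {\cite[Theorems 1.1 and 1.2]{AS}}]\label{thm:interior}
Let $F$ be stationary and ergodic. There is a deterministic uniformly elliptic $\overline F$ with the following property. In a bounded smooth domain, the solutions of $F(D^2u^\e,x/\e)=0$ with a fixed continuous Dirichlet datum converge uniformly, almost surely, to the solution $u$ of $\overline F(D^2u)=0$ with that datum. If $F$ has a finite range of dependence and the datum has $C^{0,1}$ norm at most $1$, then
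\[
\P\big(\sup|u^\e-u|\ge C\e^\theta\big)\le Ce^{-1/\e},
\]
where $\theta>0$ is universal and $C$ does not depend on the datum.
\end{thm}

We next collect the barriers, taking $\nu=e_d$. For a large universal $A_0$, the function $-\exp(-A_0|y+e_d|^2)$ is a supersolution in $\{|y+e_d|>\frac12\}$. Set
\[
b(y)=e^{-A_0}-e^{-A_0|y+e_d|^2},\qquad \vartheta(y)=\big(e^{-A_0|y+e_d|^2}-e^{-4A_0}\big)_+.
\]
Then $b(0)=0$, $|Db|+|D^2b|\le C$, $b\ge0$ in $\overline P$, and $b\ge c$ in $\{|y|\ge1,\ y_d\ge-\frac14\}$. Comparison with $Cb(y/\varrho)$ shows that, for a subsolution $u$ in $P\cap B_\varrho$,
\begin{equation}\label{eq:loc0}
u\le1\ \text{ and }\ u\le0\text{ on }\partial P\quad\Longrightarrow\quad u(y)\le C|y|/\varrho.
\end{equation}
In $\overline P$ the function $-\vartheta$ is a supersolution, and it vanishes outside $B_2\cap\{y_d<1\}$. Moreover $\vartheta\ge c$ on $\{|y'|\le1,\ 0\le y_d\le\frac14\}$, and $\B\vartheta\le C\one_{B_2}$.

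\begin{lem}\label{lem:weight}
There are universal $\kappa_0,C_1>0$ such that the following holds. Let $0<\kappa\le\kappa_0$, $M\ge1$, $0<h\le R$ and
\[
W(y')=W_{\kappa,R}(y'):=\exp\Big(\kappa\big(\sqrt{1+|y'|^2/R^2}-1\big)\Big).
\]
If $l(y_d)$ is affine, with $|l|\le1$ and $|l'|\le M/R$ on $[0,h]$, then $W\cdot\big(l+C_1\kappa M(2-y_d^2/R^2)\big)$ is a supersolution in $\Pi^h$.
\end{lem}

\begin{proof}
We have $|DW|\le\kappa W/R$ and $|D^2W|\le2\kappa W/R^2$. If $p(y_d)$ denotes the second factor, then
\[
\Pu(D^2(Wp))\le W\big(\lambda p''+C\kappa(|p|R^{-2}+|p'|R^{-1})\big)\le\kappa MWR^{-2}(-2\lambda C_1+C+C\kappa C_1).
\]
This is negative when $\kappa_0$ is small and $C_1$ is large.
\end{proof}

Taking $l=0$ gives a positive, exponentially growing supersolution with $\B\ge0$. Consequently the maximum principle holds in slabs, for both boundary conditions, for subsolutions that are bounded above. Also, if $u\le1$ is a subsolution in $\Pi^R\cap\{|y'|_\infty<kR\}$, with $\B u\le0$ on the bottom and $u\le0$ on the top, then
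\begin{equation}\label{eq:loc1}
u\le Ce^{-\kappa_0k}\quad\text{for }|y'|_\infty\le R.
\end{equation}

In the Neumann case we set $\beta=n\lambda/\Lambda$. In the Dirichlet case, $\beta>0$ is the exponent for which $\Pu(D^2\Phi)=0$ has a positive solution in $P$ that is homogeneous of degree $-\beta$ and vanishes on $\partial P\setminus\{0\}$. It exists by \cite{ASS}, and $\beta\le n\lambda/\Lambda$ by \cite{Le}. We assume $\gamma\le\beta$.

\begin{lem}\label{lem:green}
Fix a Lipschitz function $\zeta$ with $\one_{B_2}\le\zeta\le\one_{B_3}$. For $R\ge48$, let $G_R\ge0$ be the bounded solution of $\Pu(D^2G_R)=0$ in $\Pi^R$ with $\B G_R=\zeta$ on the bottom and $G_R=0$ on the top. Then $G_R\le CR^{s-\beta}$ outside $B_{R/16}$. Moreover $G_R\le C(1+|y|)^{-\beta}$ if $s=0$, where $R=\infty$ is allowed, and $G_R\le CR^{1-\gamma}$ if $s=1$.
\end{lem}

\begin{proof}
If $s=0$, compare with $C\Phi(y+e_d)$. Let $s=1$ and $0<\beta'\le\beta$. For suitable $C$ and $C'$, the function
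\[
C\int_{|y+e_d|}^Rt^{-\beta'}\,dt+C'R^{1-\beta'}W_{\kappa_0,R}(y')\,(2-y_d^2/R^2)
\]
is a nonnegative supersolution with $\B\ge\zeta$. For $\beta'=\beta$ it is at most $CR^{1-\beta}$ on $\partial B_{R/16}$. For $\beta'=\gamma$ it is at most $CR^{1-\gamma}$ in $B_{R/16}$. Outside this ball, use the maximum principle.
\end{proof}

\subsection*{The results}
We measure the error in the cell problem by
\[
\Er_r:=\sup\Big\{\Big(\frac{y\cdot\nu}r\Big)^{1-s}r^{-s}\,|w_r(y)-\mu\chi_r(y)|\ :\ y\in\Pi^r_\nu,\ |y'|\le r\Big\}.
\]
In the Dirichlet case the weight discounts the boundary layer. In that case $|v-w_r|\le y\cdot\nu/r$, and so
\begin{equation}\label{eq:vfromE}
|v(y)-\mu|\le\frac{2\,y\cdot\nu}r+\frac r{y\cdot\nu}\,\Er_r\qquad\text{for }y\in\Pi^r_\nu,\ |y'|\le r.
\end{equation}
In particular, $\Er_r\to0$ implies $v(R\nu)\to\mu$.

\begin{thm}\label{thm:cell}
Let $\nu\in S^{d-1}$, and let $(F,\psi)$ be a medium that is stationary under the translations parallel to $\partial P_\nu$. For both boundary conditions, and in each of the following cases, there is a deterministic $\mu=\mu(\psi,F,\nu)$ with the stated property.
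\begin{enumerate}[(i)]
\item For each $a>0$ there are $q$ and $A$, depending only on $a,d,\lambda,\Lambda$, such that $\alpha_A(r)\le C_0r^{-a}$ for $r\ge1$ implies
\[
\E\,\Er_r^q\le Cr^{-a}\qquad(r\ge1).
\]
Here $C=C(a,d,\lambda,\Lambda,C_0)$ does not depend on $\nu$ or $L_0$.
\item There are universal $a_0$ and $A$ such that $\alpha_A(r)=O((\log r)^{-a_0})$ implies $\Er_r\to0$ almost surely.
\item If the range of dependence is $\ell<\infty$, then $\P(\Er_r>r^{-\theta})\le C\exp(-r^\theta)$, with $\theta>0$ universal and $C=C(d,\lambda,\Lambda,\ell)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:explicit}
Let $F$ be deterministic, and let $\psi$ be a stationary local function of independent variables. Put $X_R=v(R\nu)$ in the Dirichlet case and $X_R=w_{2R}(R\nu)/R$ in the Neumann case. There is $C=C(d,\lambda,\Lambda,\ell)$ such that, for $R\ge2$ and $\delta\ge R^{-\beta_*}$,
\[
\P\big(|X_R-\mu|>C\delta\log R\big)\le2\exp\big(-\delta^{1+n/\beta}R^\beta\log^2R\big).
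\]
\end{thm}

\begin{thm}\label{thm:general}
Suppose that, for all $A$ and $a$, the media $(F,g(x,\cdot))$ satisfy $\alpha_A(r)=O(r^{-a})$ uniformly in $x\in\partial U$. Then $\overline g(x):=\mu(g(x,\cdot),F,\nu_x)$ is H\"older continuous. Let $\overline u$ solve \eqref{eq:hom}, and put $D^\e=U_{\sqrt\e}$ for \eqref{eq:D} and $D^\e=U\setminus K$ for \eqref{eq:N}. Then $\sup_{D^\e}|u^\e-\overline u|\to0$ almost surely. If the range of dependence is bounded uniformly in $x$, then
\[
\P\Big(\sup_{D^\e}|u^\e-\overline u|>C\e^\theta\Big)\le C\exp(-\e^{-\theta}),
\]
where $\theta>0$ is universal and $C$ does not depend on $\e$.
\end{thm}

\begin{thm}\label{thm:ergodic}
Let $F$ be deterministic, and suppose that $F(X)+\tr(\mathsf AX)$ does not change sign for some positive definite matrix $\mathsf A$. This holds if $F$ is convex or concave. If $\psi$ is stationary and ergodic under the translations parallel to $\partial P_\nu$, then $v(R\nu)$ converges almost surely to a constant as $R\to\infty$.
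\end{thm}

\begin{thm}\label{thm:counter}
Let $d\ge2$ and $\Lambda>\lambda$. There are a deterministic $F$ and a stationary $1$-Lipschitz field $\psi$ with values in $[0,1]$, such that $\alpha_A(r)\to0$ for every $A$ and, for $\nu=e_d$, almost surely
\[
\liminf_{R\to\infty}v(Re_d)=0,\qquad\limsup_{R\to\infty}v(Re_d)=1.
\]
\end{thm}

\section{The Cell Problems}\label{sec:cell}

We take $\nu=e_d$ and study the ratio $\rho_r:=w_r/\chi_r$, which satisfies $|\rho_r|\le1$ by comparison. Replacing $(F,\psi)$ by $(-F(-\,\cdot\,,\cdot),-\psi)$ changes the sign of $w_r$, so every upper bound has a matching lower bound.

\subsection*{The outline of the proof}
Pretend that $\rho_r$ takes independent, identically distributed values on the cells of size $r$, with median $m$. The maximum principle and the Harnack inequality give, at a larger scale $R$,
\[
(\rho_R-m)_+\le(1-c_0)\max_{N\text{ cells}}(\rho_r-m)_++c_0\min_{k\text{ cells}}(\rho_r-m)_+.
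\]
The minimum vanishes except with probability $2^{-k}$. The $q$-th moment is therefore multiplied by roughly $N((1-c_0)^q+2^{-k})$. This factor is small for large $k$ and $q$, because $N$ is polynomial in $k$.

The true values are not independent, and the error made in pretending so must be small relative to the current size of the fluctuations. This is why we work in slabs, where dependence decays exponentially, and why the iteration also carries a norm of $w_r$ down to the boundary.

\subsection*{Comparing two scales}
Let $R=Mr$ with $M\ge2$, let $m\in\R$, and set
\[
z=w_R-m\chi_R\ \text{ in }\Pi^R,\qquad\tilde z=z-(w_r-m\chi_r)\ \text{ in }\Pi^r.
\]
Both functions belong to $\mathcal S$. Also $\B\tilde z=0$, and $\tilde z=z$ on $\{y_d=r\}$.

\begin{lem}\label{lem:pair}
Let $V$ and $\tilde V$ be supersolutions in $\Pi^R$ and $\Pi^r$ respectively, both bounded below. Suppose that $\B\tilde V\ge0$ and
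\[
V\ge0\ \text{ on }\{y_d=R\},\qquad\tilde V\ge V\ \text{ on }\{y_d=r\},\qquad V-\tilde V\ge w_r-m\chi_r\ \text{ on }\{y_d=\tfrac r4\}.
\]
Then $z\le V$ for $r/4\le y_d\le R$, and $\tilde z\le\tilde V$ in $\Pi^r$.
\end{lem}

\begin{proof}
The functions $u=z-V$ and $\tilde u=\tilde z-\tilde V$ are subsolutions that are bounded above. We have $\tilde u\le u$ at height $r$ and $u\le\tilde u$ at height $r/4$. Let $h$ be the supremum of $u_+$ at height $r/4$. The maximum principle gives $u\le h(R-y_d)/(R-r/4)$ above that height, and then $\tilde u\le h(R-r)/(R-r/4)$ in $\Pi^r$. Hence $h\le h(R-r)/(R-r/4)$, so $h=0$.
\end{proof}

\begin{lem}\label{lem:harnack}
Let $0<\kappa\le\kappa_0/M$, and define
\[
t^\pm(m)=\sup_{y'}\frac{(\rho_r(y',r/4)-m)_\pm}{W_{\kappa,R}(y')},\qquad t(m)=\max\{t^+(m),t^-(m)\}.
\]
There are universal $C$ and $C_2$ such that the following holds with $c_0=M^{-C_2}$.
\begin{enumerate}[(i)]
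\item For $|y'|_\infty\le2R$ we have $|z|\le Ct(m)R^s$ if $y_d\ge r/4$, and $|\tilde z|\le Ct(m)R^s$ if $y_d\le r$.
\item If $|x'|_\infty\le R$, $|y'|_\infty\le R/2$ and $R/4\le y_d\le R/2$, then
\[
(\rho_R(y)-m)_\pm\le(1-c_0+C\kappa M)\,t^\pm(m)+c_0\,(\rho_r(x',r/2)-m)_\pm.
\]
\end{enumerate}
\end{lem}

\begin{proof}
With $W=W_{\kappa,R}$, put
\begin{equation}\label{eq:pair}
V_0=W\big(\chi_R+C_1\kappa MR^s(2-y_d^2/R^2)\big),\qquad\tilde V_0=V_0-W\chi_r.
\end{equation}
By Lemma~\ref{lem:weight} these are supersolutions, and $\B\tilde V_0\ge0$. So Lemma~\ref{lem:pair} applies to $(t^+V_0,t^+\tilde V_0)$. For $|y'|_\infty\le2R$ we have $W\le1+C\kappa$, and therefore
\[
z\le t^+(\chi_R+C\kappa MR^s)\ \text{ if }y_d\ge\tfrac r4,\qquad\tilde z\le t^+(\chi_R-\chi_r+C\kappa MR^s)\ \text{ if }y_d\le r.
\]
These bounds and their symmetric versions give (i).

By the first bound, the function $H=t^+(\chi_R+C\kappa MR^s)-z\in\mathcal S$ is nonnegative in $\{|y'|_\infty<2R,\ r/4<y_d<R\}$. By the second,
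\[
H(x',r/2)\ge\tfrac12r^s\big(t^+-(\rho_r(x',r/2)-m)_+\big).
\]
A Harnack chain of $O(\log M)$ balls joins $(x',r/2)$ to $y$, so $H(y)\ge M^{-C}H(x',r/2)$. Dividing by $\chi_R(y)\in[R^s/2,R^s]$ gives (ii).
\end{proof}

\subsection*{Localization}
For $j\in\Z^n$ let $Q_j=rj+[-r/2,r/2]^n$. Let $H_j^+$ and $H_j^-$ be the maximum and the minimum of $\rho_r$ on $Q_j\times[r/4,r/2]$, and let $Y_j=\rho_r(rj,r/2)$. Thus $H_j^-\le Y_j\le H_j^+$. Put
\[
m_r=\E Y_0,\qquad S_j=\sup_{Q_j\times(0,r)}(y_d/r)^{\gamma(1-s)}r^{-s}|w_r-m_r\chi_r|.
\]
A star denotes evaluation in an independent copy of the medium. For $q\ge1$, the two quantities that we iterate are
\[
\sigma_r=\big\|(H_0^+-H_0^{-*})_+\big\|_q,\qquad\sigma'_r=\|S_0\|_q.
\]
Since $\E H_0^-\le m_r\le\E H_0^+$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|(H_0^+-m_r)_+\|_q\le\sigma_r,\qquad\|(m_r-H_0^-)_+\|_q\le\sigma_r.
\end{equation}
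Given an integer $k\ge3$, let $\hat H_j^\pm$ and $\hat Y_j$ be the conditional expectations of $H_j^\pm$ and $Y_j$ with respect to $\G(O_j)$, where
\[
O_j=\{|y'-rj|_\infty\le kr,\ 0\le y_d\le r\}.
\]

\begin{lem}\label{lem:local}
If $X$ is one of $H_j^\pm$ and $Y_j$, then $|X-\hat X|\le Ce^{-\kappa_0k}$ almost surely, and $\|X-\hat X\|_q\le Ck^ne^{-\kappa_0k}\sigma'_r$. The constant $C$ is universal.
\end{lem}

\begin{proof}
Take $j=0$ and rescale so that $r=1$. Let a prime refer to a second medium with the same law, which agrees with the first on $O_0$ and is conditionally independent of it given $\G(O_0)$. Then $X-\hat X$ is the conditional expectation of $X-X'$ given the first medium.

In $O_0$ the difference $u=w_1-w_1'$ belongs to $\mathcal S$, vanishes on the top and satisfies $\B u=0$. On the lateral boundary,
\[
|u|\le Sy_d^{-\gamma(1-s)},\qquad\text{where }S=\max_{|i|_\infty=k}(S_i+S_i').
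\]
We claim that $|u|\le CS$ for $|y'|_\infty\le k-1$. If $s=1$, this is the maximum principle.

If $s=0$, let $(\varrho,\phi)$ be polar coordinates in a quarter plane. The Hessian of $p(\phi)=2-e^{-A_1\phi}$ in the polar frame is
\[
\varrho^{-2}\begin{pmatrix}0&-p'\\-p'&p''\end{pmatrix},\qquad p''=-A_1p'<0.
\]
For a large universal $A_1$, $p$ is thus a strict supersolution, uniformly for $0\le\phi\le\pi/2$. Hence $\Psi=\varrho^{-\gamma}p(\phi)$ is a supersolution when $\gamma$ is small, and $\varrho^{-\gamma}\le\Psi\le2\varrho^{-\gamma}$. The claim follows by comparison with $S\sum_{i\le n}\sum_\pm\Psi(k\pm y_i,y_d)$.

Now \eqref{eq:loc1} gives $|X-X'|\le Ce^{-\kappa_0k}S$. Finally, $S\le4$ and $\|S\|_q\le Ck^n\sigma'_r$.
\end{proof}

\subsection*{The proof of Theorem~\ref{thm:cell}}
Given a large integer $k$, we fix
\[
M=4k^2,\quad c_0=M^{-C_2},\quad q=\lceil k/c_0\rceil,\quad\kappa=\frac{\kappa_0}{Mq^2},\quad I=\{j\in\Z^n:|j|_\infty\le M\kappa^{-2}\},\quad N=\#I.
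\]
Then $q$ and $N$ are bounded by universal powers of $k$. Moreover $(1-c_0)^q\le2^{-k}$ and $N^{1/q}\le2$.

\begin{prop}\label{prop:step}
Let $k$ exceed a universal constant, and put $D_r=\sigma_r+q^{-2}\sigma_r'$. There are $A$ and $C_k$, depending only on $k,d,\lambda,\Lambda$, such that
\begin{equation}\label{eq:step}
D_{Mr}\le2^{-k/(4q)}D_r+C_k\,\alpha_A(r)^{1/q}.
\end{equation}
\end{prop}

\begin{proof}
Let $R=Mr$. In this proof $C$ does not depend on $k$.

\emph{Step 1: reduction to finitely many local variables.} On $Q_j$ we have $W_{\kappa,R}\ge W_j:=\exp(\kappa(|j|_\infty/2M-1))$, and
\[
\sum_{j\notin I}W_j^{-1}\le C(M/\kappa)^ne^{-1/(4\kappa)}\le q^{-2}.
\]
Hence, for every $m$,
\begin{equation}\label{eq:tail}
t^+(m)\le\max_{j\in I}(H_j^+-m)_++T,\qquad\|T\|_q\le q^{-2}\|(H_0^+-m)_+\|_q,
\end{equation}
and similarly for $t^-$. With \eqref{eq:jensen} this gives
\begin{equation}\label{eq:tnorm}
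\|t(m)\|_q\le C(\sigma_r+|m-m_r|).
\end{equation}

Let $m$ now be a median of $\hat Y_0$. Then $|m-m_r|\le2\E|\hat Y_0-m_r|\le4\sigma_r$. Let $J=\{4kie_1:1\le i\le k\}\subset I$, and define
\[
\xi_j^\pm=(\hat H_j^\pm-m)_\pm,\qquad U^\pm=(1-c_0)\max_{j\in I}\xi_j^\pm+c_0\min_{j\in J}(\hat Y_j-m)_\pm.
\]
Apply Lemma~\ref{lem:harnack}(ii) with $x'=rj$ for $j\in J$, followed by \eqref{eq:tail} and \eqref{eq:tnorm}. Then replace each variable by its conditional expectation using Lemma~\ref{lem:local}. Since $\kappa M\le q^{-2}$ and $N^{1/q}\le2$, we obtain
\begin{equation}\label{eq:s1}
\sigma_R\le\|U^++U^{-*}\|_q+Cq^{-2}\sigma_r+Ck^ne^{-\kappa_0k}\sigma_r'.
\end{equation}

\emph{Step 2: one pair of cells.} We claim that, for all $i$ and $i'$,
\begin{equation}\label{eq:five}
\E(\xi_i^++\xi_{i'}^{-*})^q\le5\sigma_r^q.
\end{equation}
Let $\Delta=(\hat H_i^+-\hat H_{i'}^{-*})_+$. By Jensen's inequality, $\E\Delta^q\le\sigma_r^q$. Where both summands in \eqref{eq:five} are positive, their sum equals $\Delta$. The event $\{\hat H_{i'}^{-*}\le m\}$ has probability at least $\frac12$ and is independent of $\xi_i^+$, and $\xi_i^+\le\Delta$ on it. So $\E(\xi_i^+)^q\le2\sigma_r^q$, and likewise $\E(\xi_{i'}^{-*})^q\le2\sigma_r^q$. Adding the three contributions proves \eqref{eq:five}.

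\emph{Step 3: the gain.} Let $\Omega^\pm$ be the event that $\pm(\hat Y_j-m)>0$ for all $j\in J$. We always have $U^\pm\le\max_I\xi^\pm_j$, and $U^\pm=(1-c_0)\max_I\xi^\pm_j$ outside $\Omega^\pm$. Therefore
\begin{equation}\label{eq:sum}
(U^++U^{-*})^q\le\sum_{i,i'\in I}(\xi_i^++\xi_{i'}^{-*})^q\big(2^{-k}+\one_{\Omega^+}+\one_{\Omega^{-*}}\big).
\end{equation}

Fix $i$ and $i'$. The sets $O_j$ with $j\in J$ are at mutual distance at least $r$, and at least $k-2$ of them are at distance at least $r$ from $O_i$. The union of all these sets has diameter at most $Ar$, for some $A=A(k)$. We condition on the starred medium and remove these $k-2$ events $\{\hat Y_j>m\}$ one at a time. Each has probability at most $\frac12$, and each removal costs at most $4^q\alpha_A(r)$. Hence
\[
\E\big[(\xi_i^++\xi_{i'}^{-*})^q\one_{\Omega^+}\big]\le2^{2-k}\cdot5\sigma_r^q+k4^q\alpha_A(r).
\]
The same bound holds with $\Omega^{-*}$. Since $45N^22^{-k}\le2^{-k/2}$ for large $k$, \eqref{eq:s1} and \eqref{eq:sum} yield
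\begin{equation}\label{eq:s2}
\sigma_R\le\big(2^{-k/(2q)}+Cq^{-2}\big)\sigma_r+Ck^ne^{-\kappa_0k}\sigma_r'+C_k\alpha_A(r)^{1/q}.
\end{equation}

\emph{Step 4: the boundary layer.} By Lemma~\ref{lem:harnack}(i), for $|y'|_\infty\le2R$,
\begin{equation}\label{eq:two}
|w_R-m_r\chi_R|\le Ct(m_r)R^s+|w_r-m_r\chi_r|\,\one_{\{y_d\le r/4\}}.
\end{equation}
In particular $|m_R-m_r|\le C\sigma_r$, by \eqref{eq:tnorm}. Passing from $r$ to $R$ multiplies the weight in the definition of $S_j$ by $M^{-\gamma(1-s)-s}\le M^{-\gamma}$. A cell at scale $R$ is covered by fewer than $N$ cells at scale $r$. Hence
\begin{equation}\label{eq:s3}
\sigma_R'\le C\sigma_r+2M^{-\gamma}\sigma_r'.
\end{equation}

Add $q^{-2}$ times \eqref{eq:s3} to \eqref{eq:s2}. For large $k$ we have
\[
2^{-k/(2q)}+Cq^{-2}\le2^{-k/(4q)},\qquad Cq^2k^ne^{-\kappa_0k}+2M^{-\gamma}\le\tfrac12\le2^{-k/(4q)},
\]
and \eqref{eq:step} follows.
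\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}(i) and (ii)]
Let $r_i=M^i$, and note that $D_1\le4$. For (i), choose $k$ so large that $2^{-k/4}\le M^{-2a}$. Then \eqref{eq:step} gives $D_{r_i}\le Cr_i^{-a/q}$. For (ii), fix a universal $k$ and let $a_0=2q$. Then \eqref{eq:step} gives $D_{r_i}=O(i^{-2})$.

In both cases $m_{r_i}$ converges to some $\mu$, because $|m_{r_{i+1}}-m_{r_i}|\le CD_{r_i}$. Now use \eqref{eq:two} with $r=r_i$, $\kappa=\kappa_0M^{-2}$ and any $R\in[Mr,M^2r]$. The quantity $t(m_r)$ is largest for $R=M^2r$, and summing over cells bounds its $L^q$ norm by $C_k\sigma_r$. It follows that
\[
\Big\|\sup_{r_{i+1}\le R\le r_{i+2}}\Er_R\Big\|_q\le C_k\sum_{i'\ge i}D_{r_{i'}}.
\]
This proves (i). In case (ii) the right side is $O(1/i)$. Its $q$-th powers are summable, so $\Er_R\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}(iii)]
Let $q$ be given by (i) with $a=1$. For large $r$ we make the new choices
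\[
M=r^{1/(16n)},\quad R=Mr,\quad k=\lfloor M^{\gamma/(2n+2)}\rfloor,\quad\kappa=\kappa_0/M,\quad\eta=r^{-1/(2q)}.
\]
Call $j$ \emph{bad} if $|j|_\infty\le M^3$ and $\hat H_j^+>\mu+\eta$. By (i) and stationarity, each $j$ is bad with probability at most $Cr^{-1/2}$. These events are independent within each residue class modulo $2k+1$. So a given class contains $k$ bad indices with probability at most $(CM^{3n}r^{-1/2})^k\le e^{-k}$. Outside an event of probability $Ck^ne^{-k}$ there are thus at most $Ck^{n+1}$ bad indices.

If $Q_j$ is not bad, then $\rho_r(y',r/4)-\mu\le2\eta W_{\kappa,R}(y')$ on $Q_j$. For $|j|_\infty\le M^3$ this follows from Lemma~\ref{lem:local}. For the other cells it holds because $W_{\kappa,R}\ge e^{cM}$ there.

Cover the bad cells by at most $Ck^{n+1}$ balls $B_r(x_i)$ with $x_i\in\partial P$. With $(V_0,\tilde V_0)$ as in \eqref{eq:pair}, apply Lemma~\ref{lem:pair} with $m=\mu$ to
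\[
V=2\eta V_0+C'r^s\sum_iG_M\Big(\frac{y-x_i}r\Big),\qquad
\tilde V=2\eta\tilde V_0+r^s\sum_i(C'G_M-C''\vartheta)\Big(\frac{y-x_i}r\Big).
\]
Here $C''$ is chosen so that $C''\vartheta\ge2$ on $\{|y'|\le1,\ y_d=\frac14\}$, and then $C'$ so that $\B\tilde V\ge0$. Lemma~\ref{lem:green} gives, for $|y'|\le R$,
\[
(y_d/R)^{1-s}R^{-s}(w_R-\mu\chi_R)\le C\eta+Ck^{n+1}M^{-\gamma}+CM^{-1}.
\]
The last term accounts for $w_r-\mu\chi_r$ below height $r/4$. The lower bound is symmetric. The right side is at most a negative power of $R$, and $k$ is at least a positive power of $R$, which proves the claim.
\end{proof}

\subsection*{The proof of Theorem~\ref{thm:explicit}}
We smooth the solution, as a function of the data, by adding a small continuous noise on boxes of size $L$. The next lemma shows that this noise can absorb any change at a single site.

\begin{lem}\label{lem:dom}
Let $L\ge12$ and $R'\ge4L$, where $R'=\infty$ is allowed if $s=0$. Let $u_1$ and $u_2$ solve the cell problem in $\Pi^{R'}$ with data $\psi_1$ and $\psi_2$. There is a universal $C_3$ such that
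\[
\psi_1-\psi_2\ge C_3L^{-\beta}\one_{B_{2L}}-2\cdot\one_{B_2}\quad\Longrightarrow\quad u_1\ge u_2\ \text{ outside }B_{L/4}.
\]
\end{lem}

\begin{proof}
Let $\Theta_0=CL^{s-\beta}\vartheta(\cdot/L)-2G_{4L}$. If $C$ is large, Lemma~\ref{lem:green} gives $\Theta_0>0$ on $\partial B_{L/4}\cap\overline P$. Also $\Theta_0\le0$ wherever $\vartheta(\cdot/L)=0$. Define $\Theta=\Theta_0$ in $B_{L/4}$ and $\Theta=(\Theta_0)_+$ elsewhere, extended by zero. Then $-\Theta$ is a supersolution, and $\B\Theta\le\psi_1-\psi_2$ if $C_3$ is large. The maximum principle gives $u_1-u_2\ge\Theta$, which is nonnegative outside $B_{L/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
\emph{Step 1: concentration.} Let $R'\in[2R,4R]$, or $R'=\infty$ and $\chi_\infty=1$ in the Dirichlet case. Regard $\mathcal F(\psi)=\rho_{R'}(Re_d)$ as a function of the datum. It is monotone, and $\mathcal F(\psi+c)=\mathcal F(\psi)+c$. We claim that, for $\delta\ge R^{-\beta_*}$,
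\begin{equation}\label{eq:conc}
\P\big(|\mathcal F(\psi)-\E\mathcal F(\psi)|>C\delta\log R\big)\le2\exp\big(-\delta^{1+n/\beta}R^\beta\log^2R\big).
\end{equation}
Since $|\mathcal F(\psi)|\le1$, we may assume that $\delta$ is small. Since $F$ is deterministic, we may also rescale so that each $Z_j$ affects $\psi$ only in a unit ball. Put $L=\delta^{-1/\beta}$. Then $L$ is large and $L\le R^{1/2}$.

Let $\psi_0$ be $\psi$ times a cutoff that equals $1$ on $B_{R^d}$ and $0$ outside $B_{2R^d}$. By \eqref{eq:loc0} or \eqref{eq:loc1}, $|\mathcal F(\psi)-\mathcal F(\psi_0)|\le CR^{-n}\le C\delta$.

Choose at most $CR^{dn}$ smooth functions $\varphi_i\ge0$ on $\partial P$, supported in balls of radius $2L$ with bounded overlap, such that $\sum\varphi_i\le1$ with equality on $B_{4R^d}$. Let $\xi_i$ be independent variables with density $\frac12e^{-|t|}$, and define
\[
\Gamma(Z)=\E_\xi\,\mathcal F\Big(\psi_0+\delta\sum_i\xi_i\varphi_i\Big).
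\]
Since $\E\max|\xi_i|\le C\log R$, we have $|\Gamma(Z)-\mathcal F(\psi)|\le C\delta\log R$ for every $Z$.

The map $(a_i)\mapsto\mathcal F(\psi_0+\sum a_i\varphi_i)$ is Lipschitz. Its partial derivatives are nonnegative and have sum at most $1$. Each is at most $C(L/R)^\beta$, by comparison with a translate of $L^sG_{R'/L}(\cdot/L)$. Let $p_i(Z)$ be the $\xi$-average of the $i$-th derivative at $a=\delta\xi$. Then
\begin{equation}\label{eq:p}
\sum_ip_i(Z)^2\le C(L/R)^\beta.
\end{equation}

Changing $Z_j$ changes $\psi_0$ by at most $2$, and only in a ball $B_2(x_j)$ with $x_j\in\partial P$. Let $I_j$ be the set of those $i$ for which $\supp\varphi_i$ meets $B_{2L}(x_j)$, so that $\#I_j\le C$. By Lemma~\ref{lem:dom}, the effect of the change lies between the effects of shifting all $\xi_i$ with $i\in I_j$ by $-C_3$ and by $C_3$. Any such shift of size at most $C_3$ multiplies the density of $\xi$ by a bounded factor. Integrating the derivative along the shift gives
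\[
\Delta_j(Z)\le C\delta\sum_{i\in I_j}p_i(Z).
\]
Each $i$ belongs to at most $CL^n$ of the sets $I_j$. By \eqref{eq:p},
\[
\sum_j\Delta_j(Z)^2\le C\delta^2L^n(L/R)^\beta=C\delta^{1-n/\beta}R^{-\beta}.
\]
Theorem~\ref{thm:BLM} now gives \eqref{eq:conc}.

\emph{Step 2: the mean.} Let $\tilde m_r=\E\rho_r(0,r/4)$ and $\epsilon_r=r^{-\beta_*}\log r$. For $\delta=R^{-\beta_*}$ the right side of \eqref{eq:conc} is $2\exp(-\log^2R)$. A union bound over a net of polynomial size, with the interior H\"older estimate, therefore gives
\[
\E\sup_{y'\in Q_0}|\rho_r(y',r/4)-\tilde m_r|\le C\epsilon_r.
\]
Use Lemma~\ref{lem:harnack} with $M=2$ and $\kappa=\kappa_0/2$, and write $t_r$ for $t$. Summing over cells gives $\E t_r(\tilde m_r)\le C\epsilon_r$, so $|\tilde m_{2r}-\tilde m_r|\le C\epsilon_r$. Since $\tilde m_r\to\mu$ by Theorem~\ref{thm:cell}, we get $|\tilde m_r-\mu|\le C\epsilon_r$ and $\E t_r(\mu)\le C\epsilon_r$.

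In the Neumann case, Lemma~\ref{lem:harnack}(i) gives $|X_R-\mu|\le Ct_R(\mu)$. In the Dirichlet case, $v-\mu$ is the sum of $w_{4R}-\mu\chi_{4R}$ and the functions $\tilde z$ at the scales $4R,8R,\dots$. Hence $|X_R-\mu|\le C\sum_{i\ge2}t_{2^iR}(\mu)$. In both cases $|\E X_R-\mu|\le C\epsilon_R$, and the theorem follows from \eqref{eq:conc}.
\end{proof}

\section{Homogenization in General Domains}\label{sec:general}

In this section constants may also depend on $L_0$, $U$, $K$, $f$ and the mixing rate.

\subsection*{Perturbing the half-space}
The following lemma is deterministic.

\begin{lem}\label{lem:perturb}
Let $r$ be large and $0<\tau\le\frac12$. Suppose that the solution $w$ of \eqref{eq:cell} satisfies $\Er_r\le\eta$. Let $\Omega$ be a $C^2$ domain with $\Omega\cap B_r\subset P_\nu$, and let $y_0\in\partial\Omega$ with $|y_0|\le\tau$. Let $u$ solve $F(D^2u,y)=0$ in $\Omega\cap B_r$. Suppose that on $\partial\Omega\cap B_r$ we have $y\cdot\nu\le\tau$, the inward normal is within $\tau$ of $\nu$, and $|\B u-\psi|\le\tau$.
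\begin{enumerate}[(i)]
\item In the Dirichlet case, if $|u|\le1$, then in $\Omega\cap B_r$
\[
|u(y)-\mu|\le C\tau^\gamma+C\frac{|y|}r+\frac{\eta r}{y\cdot\nu}.
\]
\item In the Neumann case, let $u$ be $C^1$ up to $\partial\Omega$, and let $l$ be affine with $|Dl|\le r$. If $u\le l+\eta r$ in $\Omega\cap B_r$ and $u(y_0)\ge l(y_0)-\eta r$, then
\[
-\partial_\nu l\le\mu+C(\eta+r\tau^\gamma).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take $\nu=e_d$.

(i) The boundary H\"older estimate for $w$ gives $|u-w|\le C\tau^\gamma$ on $\partial\Omega\cap B_r$. By comparison, $|u-w|\le C\tau^\gamma+Cb(y/r)$. It remains to use $\Er_r\le\eta$ and $|\chi_r-1|\le|y|/r$.

(ii) Let $h=-\partial_\nu l-\mu$. We may assume that $h$ exceeds a large multiple of $r\tau^\gamma$. For a small universal $c$, put
\[
\varphi=l+(w-\mu\chi_r)+chr\,b(y/r).
\]
Then $u-\varphi$ is a subsolution. Since $|w|\le r$, fact (c) bounds the $C^{1,\gamma}$ norm of $w$ near $\partial P$ by $Cr$. So on $\partial\Omega\cap B_r$
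\[
\B\varphi\ge\psi+h-Cch-Cr\tau^\gamma>\B u.
\]
The maximum of $u-\varphi$ is therefore attained on $\partial B_r$, where $u-\varphi\le2\eta r-c'hr$. At $y_0$ we have $u-\varphi\ge-2\eta r-Ch\tau$. Hence $h\le C\eta$.
\end{proof}

\subsection*{The continuity of the homogenized boundary condition}

\begin{lem}\label{lem:holder}
Under the assumptions of Theorem~\ref{thm:general}, $\overline g$ is H\"older continuous with a universal exponent.
\end{lem}

\begin{proof}
Let $x_1,x_2\in\partial U$ with $\delta=|x_1-x_2|$ small. Put $r=\delta^{-\gamma/5}$ and $y_0=Cr\delta\nu_{x_1}$. Let $w$ solve the cell problem of $x_1$ in $\Pi^r_{\nu_{x_1}}$. Let $u$ solve the cell problem of $x_2$ in the slab $y_0+\Pi^{2r}_{\nu_{x_2}}$, for the same $\omega$. By Theorem~\ref{thm:cell}(i) with $a=1$ and stationarity, there is an $\omega$ for which both errors are at most $\eta/2$, where $\eta=r^{-1/(2q)}$.

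Lemma~\ref{lem:perturb} applies with $\Omega=y_0+P_{\nu_{x_2}}$ and $\tau=C'r\delta$, and $r\tau^\gamma\le C/r$. In the Dirichlet case, evaluate (i) at $y_0+r\sqrt\eta\,\nu_{x_2}$. At that point we also have $|u-\overline g(x_2)|\le C\sqrt\eta$. In the Neumann case, use (ii) with $l=\overline g(x_2)\chi_{2r}(\cdot-y_0)$, and then exchange $x_1$ and $x_2$. In both cases $|\overline g(x_1)-\overline g(x_2)|\le C\sqrt\eta$.
\end{proof}

We decrease $\gamma$ so that $\overline g$ and the boundary values of $\overline u$ are $C^{0,\gamma}$, and so that, in the Neumann case, $\overline u$ is $C^{1,\gamma}$ near $\partial U$.

\subsection*{The proof of Theorem~\ref{thm:general}}

\emph{Step 1: the interior error.} Let $\tilde u^\e$ solve $F(D^2\tilde u^\e,x/\e)=0$ in $D$ with $\tilde u^\e=\overline u$ on $\partial D$, and put
\[
e_\e=\sup_D|\tilde u^\e-\overline u|.
\]
If $F$ is deterministic, then $e_\e=0$. Otherwise $F$ is mixing, hence ergodic, and $e_\e\to0$ almost surely by Theorem~\ref{thm:interior}. If the range of dependence is finite, then $\P(e_\e>C\e^{\theta_1})\le Ce^{-1/\e}$ for a universal $\theta_1>0$. To see this, mollify the H\"older datum at a scale that is a small power of $\e$, and apply Theorem~\ref{thm:interior} to the mollified datum divided by its $C^{0,1}$ norm.

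\medskip
\emph{Step 2: the good event.} Let $\e_0$ be a small power of $2$, and put $r=\e_0^{-\gamma/5}$. Let $x$ range over an $\e_0$-net of $\partial U$, and $z$ over $\e_0\Z^d\cap B_{C/\e_0}$. For each pair $(x,z)$ consider the cell problem with normal $\nu_x$ and medium $(F(\cdot,z+\cdot),g(x,z+\cdot))$. Its ergodic constant is $\overline g(x)$. There are at most $C\e_0^{-3d}$ pairs.

Let $\Omega(\e_0)$ be the event that $\Er_r\le\eta:=r^{-\theta_2}$ for all these problems. By Theorem~\ref{thm:cell}(i) with $a$ large, there is $\theta_2\in(0,1)$ for which $\P(\Omega(\e_0)^c)\le C\e_0$. Thus, almost surely, $\Omega(\e_0)$ holds for all small $\e_0$. If the range of dependence is finite, Theorem~\ref{thm:cell}(iii) lets us choose $\theta_2$ with $\P(\Omega(\e_0)^c)\le C\e_0^{-3d}\exp(-r^{\theta_2})$.

It is therefore enough to prove that, on $\Omega(\e_0)$ and for all $\e\in[\e_0/2,\e_0]$,
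\begin{equation}\label{eq:goal}
\sup_{D^\e}|u^\e-\overline u|\le C(\e+e_\e)^{\theta_3}
\end{equation}
with a universal $\theta_3>0$, whenever $\e+e_\e$ is small.

Given $x_0\in\partial U$, choose $x$ in the net within $\e_0$ of $x_0$. Choose $z$ within $C\e_0$ of $x_0/\e-C'\e_0r^2\nu_x$, with $C'$ large. Since $\partial U$ is $C^2$, Lemma~\ref{lem:perturb} applies with
\[
\Omega=\e^{-1}U-z,\qquad y_0=x_0/\e-z,\qquad u(y)=\e^{-s}u^\e(\e(z+y)),\qquad\tau=C\e_0r^2.
\]
We have $r\tau^\gamma+|\overline g(x)-\overline g(x_0)|\le C\eta$. We refer to this as applying the lemma at $x_0$.

\medskip
\emph{Step 3: the Dirichlet problem.} Let $\delta=\e r\sqrt\eta$, so that $\delta\le\sqrt\e$. Every point of $\partial U_\delta$ has the form $x_0+\delta\nu_{x_0}$ with $x_0\in\partial U$. At such a point, Lemma~\ref{lem:perturb}(i) gives $|u^\e-\overline g(x_0)|\le C\sqrt\eta$. The boundary H\"older estimate bounds $|\tilde u^\e-\overline g(x_0)|$ there by a power of $\delta$. The comparison principle in $U_\delta$ now gives \eqref{eq:goal}.

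\medskip
\emph{Step 4: the Neumann problem.} Let $h\ge0$ solve $\Pu(D^2h)=0$ in $D$, with $\B h=1$ on $\partial U$ and $h=0$ on $\partial K$. For a large constant $C_4$, put
\[
\varrho=(\e+e_\e)^{1/2},\qquad\eta_1=C_4(\eta+\varrho^\gamma).
\]
We claim that $u^\e\le\tilde u^\e+\eta_1h$. Together with the symmetric lower bound, this gives \eqref{eq:goal}.

Suppose instead that the subsolution $u^\e-\tilde u^\e-\eta_1h$ has a positive maximum $m$. It is attained at some $x_0\in\partial U$. With $\varphi_0=\overline u+\eta_1h$, we have $u^\e-\varphi_0\le m+e_\e$ in $D$, and $u^\e-\varphi_0=m$ at $x_0$. Choose coordinates in which $\nu_{x_0}=e_d$, and for a small universal $c$ put
\[
\varphi(x)=\varphi_0(x_0)+D\varphi_0(x_0)\cdot(x-x_0)+c\,\eta_1\varrho\,b\Big(\frac{x-x_0}\varrho\Big).
\]
This is a supersolution in $U\cap B_{2\varrho}(x_0)$. For $x\in\overline U$ with $\varrho\le|x-x_0|\le2\varrho$,
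\[
u^\e-\varphi\le m+e_\e+C\varrho^{1+\gamma}-c'\eta_1\varrho<m.
\]
So the maximum of $u^\e-\varphi$ over $\overline U\cap\overline B_{2\varrho}(x_0)$ is attained at some $x_1\in\partial U\cap B_\varrho(x_0)$.

Since $|D^2\varphi|\le C/\varrho$, the function $\varphi$ differs from its tangent plane at $x_1$ by at most $C(\e r)^2/\varrho\le\eta\e r$ on $B_{2\e r}(x_1)$. Apply Lemma~\ref{lem:perturb}(ii) at $x_1$, taking for $l$ the rescaled tangent plane, shifted to agree with $u$ at $y_0$. We get
\[
\B\varphi(x_1)\le\overline g(x_1)+C\eta.
\]
On the other hand, the definition of $\varphi$ gives
\[
\B\varphi(x_1)\ge\overline g(x_0)+\eta_1-Cc\,\eta_1-C\varrho\ge\overline g(x_1)+\tfrac12\eta_1-C\varrho^\gamma.
\]
These two inequalities are incompatible when $C_4$ is large. \qed

\section{Media without a Rate of Mixing}\label{sec:ergodic}

Here $F$ is deterministic, the boundary condition is Dirichlet, and $\nu=e_d$. We write $v[\psi]$ for the bounded solution in $P$ with datum $\psi$.

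\subsection*{The proof of Theorem~\ref{thm:ergodic}}
If $F$ is convex or concave, a supporting linear function at $0$ provides the matrix $\mathsf A$. After a change of sign and a linear change of variables preserving $P$, we may assume that $v$ is superharmonic. It suffices to show that $v(Ry)$ converges to a constant, locally uniformly in $y\in P$.

Let $\mathcal K_t$ be the Poisson kernel and let $V(t)=\E v(0,t)$. For $t>h$,
\begin{equation}\label{eq:super}
v(\cdot,t)\ge\mathcal K_{t-h}*v(\cdot,h).
\end{equation}
So $V$ is nondecreasing, and it has a limit $\mu$. By the ergodic theorem and \eqref{eq:super}, $\liminf_{R\to\infty}v(Ry)\ge V(h)$ almost surely, for each $h$ and $y$. The functions $v(R\,\cdot)$ are locally equicontinuous. Hence, almost surely, all their subsequential limits are at least $\mu$.

For the upper bound, consider the stationary fields
\[
D_i=v(\cdot,2^{i+1})-\mathcal K_{2^i}*v(\cdot,2^i)\ge0.
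\]
They satisfy $\sum_{i\ge j}\E D_i=\mu-V(2^j)$. In particular $D_i(0)\to0$ almost surely. By the semigroup property,
\[
v(\cdot,2^k)=\mathcal K_{2^k-2^j}*v(\cdot,2^j)+\sum_{i=j}^{k-2}\mathcal K_{2^k-2^{i+1}}*D_i+D_{k-1}.
\]
The kernels in the sum are bounded by $C\mathcal K_{2^k}$. Since $\mathcal K_t$ is a mixture of averages over balls, Wiener's ergodic theorem applies to the integrable field $\sum_{i\ge j}D_i$. It gives
\[
\limsup_{k\to\infty}v(0,2^k)\le V(2^j)+C(\mu-V(2^j))\quad\text{almost surely}.
\]
Let $j\to\infty$. Every subsequential limit of $v(2^k\cdot)$ is then superharmonic, at least $\mu$, and equal to $\mu$ at $e_d$. By the strong maximum principle it is identically $\mu$. \qed

\subsection*{The proof of Theorem~\ref{thm:counter}}
If $\varphi(y_1)$ is Lipschitz and $2\pi$-periodic, then $v[\varphi]$ converges uniformly to a constant $T(\varphi)$ as $y_d\to\infty$. Indeed, its oscillation at height $y_d$ tends to zero by the interior H\"older estimate, and its ranges at increasing heights are nested. The map $T$ is monotone and commutes with constants. The first lemma is the analogue of the key lemma of Wolff \cite{W}.

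\begin{lem}\label{lem:wolff}
There are an odd operator $F$, with ellipticity ratio as close to $1$ as we wish, and a smooth $2\pi$-periodic function $\varphi(y_1)$, such that $T(\varphi)=0$ and $\varphi$ has mean $-\tau<0$.
\end{lem}

\begin{proof}
For $\zeta\in\mathbb C$ let $\Gamma(\zeta)=\operatorname{Re}(\zeta^2/\bar\zeta)$, with $\Gamma(0)=0$. This function is Lipschitz, odd and positively homogeneous. For small $\eta>0$, define
\[
F(X)=-\tr X+\eta\,\Gamma(X_{11}-X_{dd}-2iX_{1d}).
\]
Let $z=e^{i(y_1+iy_d)}$, and consider the harmonic function $u_0=-\operatorname{Re}(z/2+z^2/16)$. For $X=D^2u_0$, the argument of $\Gamma$ is $\zeta_0=z+z^2/2$, which never vanishes. Expanding $(1+\bar z/2)^{-1}$ in a geometric series shows that the mean of $\Gamma(\zeta_0)$ in $y_1$ is
\[
-\tfrac18|z|^4\big(1-\tfrac14|z|^2\big)^2<0.
\]

Let $u_1$ be the bounded periodic solution of $\Delta u_1=\Gamma(\zeta_0)$ with $u_1=0$ on $\partial P$. By Fourier series, $|D^2u_1|\le Ce^{-y_d/2}$. The mean of $u_1$ in $y_1$ is bounded, strictly concave in $y_d$ and zero at $y_d=0$. So $u_1$ tends to a constant $c_1>0$ as $y_d\to\infty$.

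We have $|F(D^2u_0+\eta D^2u_1)|\le C\eta^2e^{-y_d/2}$. Hence $u_0+\eta u_1\pm C'\eta^2(1-e^{-y_d/2})$ are barriers for the datum $\varphi_0=u_0(\cdot,0)$, and
\[
\tau:=T(\varphi_0)=c_1\eta+O(\eta^2)>0.
\]
Since $\varphi_0$ has mean zero, we can take $\varphi=\varphi_0-\tau$.
\end{proof}

We fix this $F$, multiplied by a constant so that \eqref{eq:ass} holds. We next produce data that have very small support and nevertheless determine the solution far from the boundary.

\begin{lem}\label{lem:thin}
For each $\delta>0$ there is a smooth $2\pi$-periodic $g_\delta:\R\to[0,1]$ with $T(g_\delta)\ge1-\delta$, whose support has density at most $\delta$.
\end{lem}

\begin{proof}
Let $k$ be large. Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,-\tau k/2]$, $H=1$ on $[0,\infty)$ and $|H''|\le Ck^{-2}$. Here $C$ depends on $\varphi$. Put $S_0=0$ and $S_j=S_{j-1}+\varphi(N_j\,\cdot)$, where the integers $N_j$ are chosen one after another. By Taylor's formula,
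\[
H(S_j)\ge H(S_{j-1})+H'(S_{j-1})\varphi(N_j\,\cdot)-Ck^{-2}.
\]

Let $u$ be the solution whose datum is the sum of the first two terms on the right. Freeze $S_{j-1}$ on a ball of radius $N_j^{-1/2}$, and use \eqref{eq:loc0} and the homogeneity of $F$. For fixed $h$ this gives, uniformly in $y'$ as $N_j\to\infty$,
\[
u(y',h/N_j)=H(S_{j-1}(y_1))+H'(S_{j-1}(y_1))\,v[\varphi](N_jy',h)+o(1).
\]
The middle term is small for large $h$, because $T(\varphi)=0$. By comparison above height $h/N_j$,
\[
T(H(S_j))\ge T(H(S_{j-1}))-2Ck^{-2}\qquad\text{for large }N_j.
\]
Summing over $j$ gives $T(H(S_k))\ge1-2C/k$.

The mean of $S_k$ over a period is $-\tau k$. If the $N_j$ grow fast enough, its variance is at most $Ck$. By Chebyshev's inequality, the set $\{S_k\ge-\tau k/2\}$ has density at most $C/k$. Take $g_\delta=H(S_k)$ with $k$ large.
\end{proof}

We write $\mu(\psi)$ for the ergodic constant of a field with finite range of dependence. By Theorem~\ref{thm:cell}(i) and \eqref{eq:vfromE},
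\begin{equation}\label{eq:unif}
\E|v[\psi](te_d)-\mu(\psi)|\to0\quad\text{as }t\to\infty,
\end{equation}
uniformly over all fields of range at most $3$, whatever their Lipschitz constants. The next lemma shows that a sparse cloud of thin patterns moves $\mu$ by an amount that depends only on the intensity of the cloud.

\begin{lem}\label{lem:gain}
For each $p\in(0,1]$ there is $c(p)>0$ with the following property. Let $\psi$ be stationary, with finite range of dependence and values in $[0,1]$, and let $\delta>0$. Let $\mathcal N$ be an independent Poisson process in $\R^d$ of intensity $p$. There is a Lipschitz function $\pi:\R^d\to[0,1]$, with $\supp\pi\subset B_1$ and $|\supp\pi|\le C\delta$, such that the field $\pi_R(y)=\max_{x\in\mathcal N}\pi(y/R-x)$ satisfies, for all large $R$,
\[
\mu(\max\{\psi,\pi_R\})\ge\mu(\psi)+c(p)(1-\mu(\psi))-3\delta.
\]
\end{lem}

\begin{proof}
Fix a Lipschitz function $\zeta_0$ with $\one_{B_{1/4}}\le\zeta_0\le\one_{B_{1/2}}$. Put $\Xi(y)=\max_{x\in\mathcal N}\zeta_0(y-x)$ and $c(p)=\mu(\Xi)$.

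We first show that $c(p)>0$. Let $\mathcal N'$ consist of the points of $\mathcal N$ within $1/8$ of $\partial P$, and put
\[
\Xi_\varrho=\min\big\{1,(2-2\dist(\cdot,\mathcal N')/\varrho)_+\big\}.
\]
The boundary H\"older estimate and the Harnack inequality give $v[\Xi](\cdot,\varrho)\ge c_\varrho\Xi_\varrho$, with a deterministic $c_\varrho>0$. So $c(p)\ge c_\varrho\mu(\Xi_\varrho)$. The field $\Xi_\varrho(\varrho\,\cdot)$ has range $2$. As $\varrho\to\infty$ it tends to $1$ in probability, locally uniformly on $\partial P$. By \eqref{eq:loc0} and \eqref{eq:unif}, $\mu(\Xi_\varrho)\to1$. Thus $c(p)>0$.

Now let $\pi(y)=\zeta_1(y)g_\delta(Ny_1)$, where $\zeta_1$ is a cutoff that equals $1$ on $B_{3/4}$ and is supported in $B_1$. By Lemma~\ref{lem:thin} and \eqref{eq:loc0}, we can fix a large $N$ and a small $h>0$ with the following property. If a nonnegative datum lies above a translate of $g_\delta(Ny_1)$ on $B_{1/4}(y')$, then the solution is at least $1-2\delta$ at $(y',h)$.

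Let $u_R(y)=v[\max\{\psi,\pi_R\}](Ry)$. Then $u_R(y',h)\ge1-2\delta$ wherever $\Xi(y')>0$. Also $u_R(y',h)\ge v[\psi](Ry',Rh)$, which tends to $\mu(\psi)$ almost surely and locally uniformly in $y'$. Hence, as $R\to\infty$,
\[
u_R(\cdot,h)\ge\mu(\psi)+(1-\mu(\psi))\Xi-2\delta-o(1)\quad\text{locally uniformly}.
\]
By comparison and \eqref{eq:loc0}, for each $t>0$,
\[
\liminf_{R\to\infty}\E u_R((h+t)e_d)\ge\mu(\psi)+(1-\mu(\psi))\,\E v[\Xi](te_d)-2\delta.
\]
For large $R$ the datum of $u_R$ has range at most $3$. Taking $t$ large and using \eqref{eq:unif} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The construction.} We build stationary $1$-Lipschitz fields $\psi_l$ of finite range, starting from $\psi_0=0$. Put $\delta_l=2^{-l}$ and $\mu_l=\mu(\psi_l)$. At stage $l$ we apply Lemma~\ref{lem:gain} with $\delta=\delta_l$, an intensity $p_l$ and a scale $R_l$, and call the resulting field $\pi_l$.

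In an \emph{upward} stage we apply the lemma to $\psi_{l-1}$ and set $\psi_l=\max\{\psi_{l-1},\pi_l\}$. In a \emph{downward} stage we apply it to $1-\psi_{l-1}$ and set $\psi_l=\min\{\psi_{l-1},1-\pi_l\}$. Since $F$ is odd, $\mu(1-\psi)=1-\mu(\psi)$. So the two kinds of stage give, respectively,
\[
1-\mu_l\le(1-c(p_l))(1-\mu_{l-1})+3\delta_l,\qquad\mu_l\le(1-c(p_l))\mu_{l-1}+3\delta_l.
\]
For $i=1,2,\dots$ in turn, we use the intensity $2^{-i}$. We make upward stages until $\mu_l>1-2^{-i}$, and then downward stages until $\mu_l<2^{-i}$. Each run is finite. Thus $p_l\to0$, $\limsup\mu_l=1$ and $\liminf\mu_l=0$.

It remains to fix the scales. Set $\varrho_1=1$. After stage $l$, choose $h_l\ge l$ such that
\[
\P\big(|v[\psi_l](h_le_d)-\mu_l|>\delta_l\big)\le\delta_l,
\]
and put $\varrho_{l+1}=\max\{\varrho_l,\ h_l/\delta_l,\ lR_l\}$. At stage $l$, take $R_l\ge2R_{l-1}$ so large that Lemma~\ref{lem:gain} applies, $\pi_l$ is $1$-Lipschitz, and
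\begin{equation}\label{eq:rare}
\P\big(\pi_l\not\equiv0\text{ on }B_{\varrho_l}\big)\le C\delta_l.
\end{equation}
This is possible because the probability in \eqref{eq:rare} is at most the measure of the $(\varrho_l/R_l)$-neighborhood of $\supp\pi$.

\emph{Failure of homogenization.} By the Borel--Cantelli lemma, almost surely $\psi_l$ is eventually independent of $l$ on each compact set. The limit $\psi$ is stationary and $1$-Lipschitz. Almost surely, for all large $l$, we have $\psi=\psi_l$ on $B_{\varrho_{l+1}}$ and $|v[\psi_l](h_le_d)-\mu_l|\le\delta_l$. Then \eqref{eq:loc0} gives $|v[\psi](h_le_d)-\mu_l|\le C\delta_l$. This proves the claims about the lower and upper limits.

\emph{Mixing.} Fix $A$, and let $2R_{l-1}<r\le2R_l$ with $l\ge2A$. The field $\psi_{l-1}$ has range less than $r$. Consider a ball of radius $Ar$, and note that $Ar\le\varrho_{l+1}$. The field $\pi_l$ vanishes on it except with probability $C(1+A)^dp_l$. By \eqref{eq:rare}, all later fields vanish on it except with probability $C\delta_l$. Outside these events, $\psi=\psi_{l-1}$ on the ball. Hence
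\[
\alpha_A(r)\le C\big((1+A)^dp_l+\delta_l\big),
\]
which tends to zero as $r\to\infty$.
\end{proof}

\end{document}
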